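\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\up}{\upsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{Automorphisms and proper maps of the domains of $\mu$-synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every linear space $E$ of matrices gives rise, through the structured singular value, to a bounded domain $\Om_E$. Examples are the tetrablock, the pentablock, the hexablock and the generalised tetrablocks. For every $E$ of dimension at least two, each proper analytic map from $\Om_E$ to another such domain of the same dimension is shown to be a linear fractional bijection, induced by an isomorphism of the unit balls of the two matrix spaces. The automorphism groups of the domains are identified and the domains are classified up to isomorphism.
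\end{abstract}
\maketitle
\footnotetext{\textit{Math. Subject Classifications}: 32H35, 32M05 (primary), 32V40, 93D21 (secondary)}

\section{Introduction} \label{intro}
A {\em structure} is a non-zero linear subspace $E$ of the space $\C^{k\times l}$ of complex $k\times l$ matrices, with the operator norm. Let $V_E$ be the space of polynomials on $E$ spanned by $1$ and the minors of all orders. By the Cauchy--Binet formula it is also the span of the functions $z\mapsto\det(1-Az)$, $A\in\C^{l\times k}$. We associate with $E$ the domain
\[
\Om_E=\{p\in V_E: p(0)=1 \mbox{ and } p(z)\neq 0 \mbox{ for all } z\in E \mbox{ with } \|z\|\leq 1\}.
\]
Thus the structured singular value $\mu_E(A)$ of control theory is less than $1$ exactly when $z\mapsto\det(1-Az)$ belongs to $\Om_E$.

For the diagonal $2\times 2$ matrices $\Om_E$ is the tetrablock $\E$ of \cite{awy}. The scalar matrices give the symmetrised polydisc. The upper triangular $2\times2$ matrices give the hexablock \cite{BPT}, and those with equal diagonal entries give the pentablock \cite{ALY}. The matrices $\diag(z_1I_{r_1},\dots,z_nI_{r_n})$ give the {\em generalised tetrablock} $\E_r$ of Zapa\l owski \cite{zap}, where $r=(r_1,\dots,r_n)$. It consists of the polynomials of degree at most $r_j$ in $z_j$ which have constant term $1$ and no zeros in the closed polydisc. Bharali's domains \cite{bha} are the case $n=2$, $r_1=1$.

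Young \cite{young} found $\Aut\E$, and proved that $\E$ is inhomogeneous and is not an analytic retract of the unit ball of a $J^*$-algebra of finite rank. Here we consider three questions for an arbitrary structure. What are the automorphisms of $\Om_E$? Are there any other proper analytic self-maps? When is there a proper analytic map between two of these domains of equal dimension?

Answers have so far been obtained for particular domains. The automorphisms of the symmetrised bidisc are determined in \cite{JP}, and the proper self-maps of the symmetrised polydisc, which is the case $\dim E=1$, in \cite{EZ}. Kosi\'nski showed that proper self-maps of $\E$ are automorphisms \cite{kos} and determined the automorphisms of the pentablock \cite{kos2}. Proper self-maps of the pentablock were treated by Su, Tu and Wang \cite{STW}, and those of the hexablock by Bi, Shaaban and Su \cite{BSS}. Ghosh and Zwonek \cite{GZ} extended the results on $\E$ in another direction, to two-to-one images of Lie balls. For Bharali's domains, the automorphisms that come from M\"obius maps of the two variables are used in \cite{GMPP}. We know of no previous determination of the full automorphism group, or of the proper self-maps, of $\E_r$ for general $r$.

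Our main result is Theorem \ref{main}. It shows that if $\dim E\geq2$ and $\dim\Om_E=\dim\Om_{\tilde E}$, then every proper analytic map $\Om_E\to\Om_{\tilde E}$ is bijective and has the form
\[
p\mapsto \frac{u\cdot(p\circ\ph)}{u(0)\,p(\ph(0))},
\]
where $\ph$ is a biholomorphic map from the open unit ball of $\tilde E$ onto that of $E$, and $u$ is a zero-free function such that $u\cdot(V_E\circ\ph)=V_{\tilde E}$. No assumption is made on the shape of the structures. In Sections \ref{leaves} and \ref{rank} we find an open part of the boundary which is foliated by pieces of affine subspaces of codimension $\dim E$. In Section \ref{proper} we transfer this information to the interior and prove the main theorem. In Section \ref{aut} we classify the domains, prove an inhomogeneity and non-retraction theorem with no restriction on rank, and write down $\Aut\Om_E$ for every $J^*$-algebra $E$ of matrices, and so for every generalised tetrablock.

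The proofs apply to a wider class of domains. Call a finite-dimensional space $V$ of polynomials on a structure $E$ {\em admissible} if it contains the affine functions and the homogeneous components of each of its members. We write $B$ for the open unit ball of $E$ and put
\begin{gather*}
\A=\{p\in V:p(0)=1\},\qquad W=\{v\in V: v(0)=0\},\\
\Om=\Om(E,V)=\{p\in\A: p \mbox{ has no zero in }\bar B\}.
\end{gather*}
Thus $\Om_E=\Om(E,V_E)$, and $W$ is the tangent space to $\A$ at each point. Throughout, $n=\dim E$ and $N=\dim W$. We have $N\geq n$, with equality only when $V$ consists of affine functions. The derivative $p'(z)$ is an element of the dual space $E^*\subset W$. Objects belonging to a second pair $(\tilde E,\tilde V)$ carry a tilde. The open unit disc and the unit circle are denoted by $\D$ and $\T$.

For $p\in\A$ and $\la\in\C$ let
\[
(\la\cdot p)(z)=p(\la z),\qquad \mu(p)=1/\inf\{\|z\|:p(z)=0\},
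\]
with $\mu(1)=0$. Then $\mu(\la\cdot p)=|\la|\mu(p)$. If $d$ is the largest degree occurring in $V$, then $\mu(p)$ is the maximum over $z\in\bar B$ of the moduli of the roots of the monic polynomial $t\mapsto t^dp(z/t)$. Hence $\mu$ is continuous and has compact sublevel sets. It follows that $\Om=\{\mu<1\}$ is a bounded quasi-balanced domain, centred at the constant polynomial $1$, with continuous Minkowski functional $\mu$. Its closure $\{\mu\leq1\}$ consists of the $p\in\A$ with no zero in $B$, and $\Om$ is the interior of its closure.

We shall use the following two known results. The first is Kosi\'nski's extension \cite[Lemma 6 and Remark 7]{kos} of a theorem of Bell \cite{bell}. For the second see \cite[Proposition 18.10]{JH}.

\begin{theorem}\label{extend}
A proper analytic map between bounded quasi-balanced domains in $\C^N$ with continuous Minkowski functionals extends analytically to a neighbourhood of the closure of its domain.
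\end{theorem}

\begin{theorem}\label{bertini}
Let $X\subset\mathbb{P}^N$ be an irreducible projective variety of positive dimension that lies in no hyperplane. For a generic hyperplane $H$ the set $X\cap H$ spans $H$, and it is irreducible if $\dim X\geq2$.
\end{theorem}

We also use two standard facts about semialgebraic sets \cite{BCR}. Such a set has a finite stratification by real-analytic manifolds, and a semialgebraic map on a sphere is real-analytic off a closed subset of lower dimension. The set $\bar B=\{z\in E: 1-z^*z\geq0\}$ is semialgebraic, and so by the Tarski--Seidenberg theorem are $\Om$ and $\partial\Om$.

\section{A foliation of the boundary}\label{leaves}
For $z\in E\setminus\{0\}$ and $\xi\in E^*$ define
\[
W_z=\{v\in W:v(z)=0\},\qquad W_{z,\xi}=\{v\in W_z: v'(z)\in\C\xi\}.
\]
The space $W_z$ is a hyperplane in $W$. Since $V$ contains the affine functions, $q\mapsto(q(z),q'(z))$ maps $V$ onto $\C\times E^*$. Therefore, provided that some $p\in\A$ satisfies $p(z)=0$ and $p'(z)\in\C\xi$,
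\begin{equation}\label{dims}
\dim W_{z,\xi}=\begin{cases} N-n &\mbox{ if }\xi\neq0,\\ N-n-1&\mbox{ if }\xi=0.\end{cases}
\end{equation}

The set
\[
\I=\{(p,z)\in\A\times E:p(z)=0\}
\]
is an affine bundle over $E\setminus\{0\}$, and so a connected complex manifold of dimension $N+n-1$. For each $R>0$ its open subset
\[
\I_R=\{(p,z)\in\I:\mu(p)<R\}
\]
is also connected. Indeed, the dilations $(p,z)\mapsto(\la\cdot p,z/\la)$, $0<\la\leq1$, preserve $\I_R$, and for small $\la$ they carry any given path in $\I$ into $\I_R$.

By a {\em regular piece} we mean a non-empty relatively open subset $M$ of $\partial\Om$ which is a real-analytic hypersurface in $\A$. We write $d_v$ for differentiation along a tangent vector $v$ of $M$. For $v$ in the complex tangent space we put $\dbar_v=\frac12(d_v+id_{iv})$.

\begin{theorem}\label{levi}
Let $M$ be a regular piece.
\begin{enumerate}
\item Each $p\in M$ has exactly one zero $\zeta(p)$ in $\bar B$. The map $\zeta$ is real-analytic, $p'(\zeta(p))\neq0$, and the complex tangent space of $M$ at $p$ is $W_{\zeta(p)}$.
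\item The rank of the Levi form of $M$ at $p$ equals the rank of the conjugate-linear map $v\mapsto\dbar_v\zeta$ on $W_{\zeta(p)}$, and is at most $n-1$.
\end{enumerate}
If the Levi form has rank $n-1$ throughout $M$ then also the following hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item The leaf of the Levi foliation through $p$ is an open subset of the $(N-n)$-dimensional affine space $p+W_{z,p'(z)}$, where $z=\zeta(p)$.
\item Let $\Gamma_M=\{(p,\zeta(p)):p\in M\}$, and let $U$ be a connected open subset of $\I$ that meets $\Gamma_M$. An analytic function on $U$ that vanishes on $U\cap\Gamma_M$ is identically zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\mu(p)=1$, $p$ has a zero $z$ in $\bar B$, and $\|z\|=1$. The hyperplane $p+W_z$ does not meet $\Om$. Near $p$, at least one of the two sides of $M$ lies in $\Om$, so every real line through $p$ transverse to $M$ does meet $\Om$. Hence $W_z\subset T_pM$, and $W_z$ is the complex tangent space. Let $\rho$ be a real-analytic local defining function for $M$. The functionals $\partial\rho(p)$ and $w\mapsto w(z)$ on $W$ have the same kernel, and evaluation at $w=p-1$ shows that
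\begin{equation}\label{normal}
\partial\rho(p)(w)=c(p)\,w(z)\quad\mbox{ for all }w\in W,\qquad\mbox{where } c(p)=-\partial\rho(p)(p-1)\neq0.
\end{equation}
Letting $w$ range over $E^*$, we see that $z=\zeta(p)$ is determined by $p$ and depends on it real-analytically. Differentiation of $p(\zeta(p))=0$ gives
\begin{equation}\label{diffzero}
v(z)+p'(z)\,d_v\zeta=0\quad\mbox{ for all }v\in T_pM.
\end{equation}
The choice of any $v\in T_pM\setminus W_z$ shows that $p'(z)\neq0$.

(2) By equation (\ref{diffzero}), $\dbar_v\zeta\in\ker p'(z)$ for $v\in W_z$. By equation (\ref{normal}) the Levi form is
\begin{equation}\label{leviform}
\mathcal{L}(w,v)=\dbar_v\big(\partial\rho(\cdot)(w)\big)=c(p)\,w'(z)\,\dbar_v\zeta,\qquad v,w\in W_z.
\end{equation}
Now $z\notin\ker p'(z)$. For otherwise the zero set of $p$, which is smooth at $z$, would contain a curve $(1-t)z+o(t)$, and this curve lies in $B$ for small $t>0$. Consequently the linear functionals that vanish at $z$ separate the points of $\ker p'(z)$. They belong to $W_z$, and so $\mathcal{L}(\cdot,v)=0$ if and only if $\dbar_v\zeta=0$. As $\dim\ker p'(z)=n-1$, statement (2) follows.

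(3) The vectors $\dbar_v\zeta$ now fill $\ker p'(z)$, so by equation (\ref{leviform}) the null space of the Levi form is $W_{z,p'(z)}$. When the Levi form has constant rank its null spaces are the tangent spaces of a foliation by complex manifolds, the Levi foliation \cite{free}. Let $F$ be the leaf through $p$. For $0<t<1$ the analytic function $q\mapsto q(tz)$ has no zeros on $F$, whereas its limit $q\mapsto q(z)$ vanishes at $p$. By Hurwitz's theorem $q(z)=0$, that is, $\zeta(q)=z$, for all $q\in F$. Thus $T_qF=W_{z,q'(z)}$. This says that the map $q\mapsto\C q'(z)$ from $F$ to the projective space of $E^*$ has zero derivative. The map is therefore constant and $F\subset p+W_{z,p'(z)}$. By equation (\ref{dims}) both sets have dimension $N-n$.

(4) The tangent space of $\Gamma_M$ consists of the vectors $(v,d_v\zeta)$, $v\in T_pM$. Its complex span projects onto $W$ and contains
\[
(v,d_v\zeta)+i(iv,d_{iv}\zeta)=(0,2\dbar_v\zeta),\qquad v\in W_z.
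\]
The span therefore has dimension at least $N+n-1$ and is the whole tangent space of $\I$. Hence $\Gamma_M$ contains, through each of its points, a totally real submanifold of $\I$ of maximal dimension, and such a submanifold is a set of uniqueness for analytic functions.
\end{proof}

\section{The Levi form attains its largest possible rank}\label{rank}
\begin{theorem}\label{maxrank}
For every structure $E$ and admissible $V$ there is a regular piece of $\partial\Om$ on which the Levi form has rank $n-1$.
\end{theorem}

We first treat the affine polynomials $1-\xi$, for which $\mu(1-\xi)$ is the dual norm $\|\xi\|$, and then perturb. The argument rests on an elementary property of the operator norm. It is akin to the step in \cite[Theorem 3.1]{young} which shows that a $J^*$-algebra of finite rank contains no isometric copy of two-dimensional $\ell^1$.

\begin{lemma}\label{faces}
If $z,w\in\C^{k\times l}$ and $\|z\pm w\|\leq1$, then $\|z+\la w\|\leq 1$ for all sufficiently small $\la\in\C$.
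\end{lemma}
\begin{proof}
Averaging over the two signs gives $z^*z+w^*w\leq1$ and $zz^*+ww^*\leq1$. Hence $w$ vanishes on $H=\ker(1-z^*z)$ and $w^*$ vanishes on $zH=\ker(1-zz^*)$. As operators from $H\oplus H^\perp$ to $zH\oplus(zH)^\perp$ we thus have $z=z_0\oplus z_1$ and $w=0\oplus w_1$, where $z_0$ is unitary and $\|z_1\|<1$. The assertion follows.
\end{proof}

\begin{lemma}\label{dual}
There exist a non-empty open subset $\Sigma$ of the unit sphere of $E^*$, which is a real-analytic hypersurface, and a real-analytic map $\sigma:\Sigma\to\partial B$, such that $\xi(\sigma(\xi))=1$ for all $\xi\in\Sigma$ and $\dbar_v\sigma\neq0$ for every non-zero complex tangent vector $v$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let
\[
Y=\{(z,\xi)\in E\times E^*:\xi(z)=1\},\qquad \Lambda=\{(z,\xi)\in Y:\|z\|=\|\xi\|=1\}.
\]
In dual coordinates put $\beta=\sum\xi_j\,dz_j$, and let $\omega=\beta\wedge(d\beta)^{n-1}$ be the Cauchy--Fantappi\`e form. It is a holomorphic form of top degree on the complex manifold $Y$, and so is closed there.

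Choose an inner product on $E$, with norm $|\cdot|$ and unit sphere $S$, such that $|z|<1$ on $\bar B$. For $x\in S$ let $z=z(x)$ be the point of $\bar B$ nearest to $x$ in this norm, and let $\nu=x-z$. Then $\re\langle y,\nu\rangle\leq\re\langle z,\nu\rangle$ for all $y\in\bar B$. Since $\bar B$ is circled, it follows that $\langle z,\nu\rangle=\max_{y\in\bar B}|\langle y,\nu\rangle|>0$. We may therefore define
\[
s:S\to\Lambda,\qquad s(x)=(z(x),\xi(x)),\quad\mbox{where }\xi(x)=\frac{\langle\cdot,\nu\rangle}{\langle z,\nu\rangle}.
\]
The map $s$ is Lipschitz and semialgebraic. It is bijective, since the only preimage of $(z,\langle\cdot,\nu\rangle)\in\Lambda$ is the point at which the ray $\{z+t\nu:t>0\}$ meets $S$. Thus $s$ is a homeomorphism.

For $0\leq t\leq1$ let
\[
s_t(x)=\left(z+t\nu,\ \frac{\langle\cdot,\nu+tz\rangle}{\langle z+t\nu,\nu+tz\rangle}\right).
\]
The denominator equals $(1+t^2)\langle z,\nu\rangle+t(|z|^2+|\nu|^2)>0$. So $s_t$ is a Lipschitz homotopy in $Y$ from $s$ to $s_1:x\mapsto(x,\langle\cdot,x\rangle)$. The form $s_1^*\omega$ is a non-zero constant multiple of the volume form of $S$. By Stokes' theorem, which is valid for Lipschitz maps,
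\[
\int_S s^*\omega=\int_S s_1^*\omega\neq0.
\]
As $s$ is real-analytic off a closed null set, there is a non-empty open set $U\subset S$ on which $s$ is real-analytic, $s^*\omega$ has no zeros and $x\mapsto\xi(x)$ has constant rank. Then $s(U)$ is open in $\Lambda$ and is a real-analytic submanifold of $Y$ of dimension $2n-1$. The alternating complex-multilinear form $\omega$ is non-zero on a real basis of each of its tangent spaces. Therefore {\em no tangent space of $s(U)$ contains a complex line}.

Suppose that the rank of $x\mapsto\xi(x)$ on $U$ is less than $2n-1$. Then $s(U)$ contains two points $(z,\xi)$ and $(z+w,\xi)$ with $w\neq0$, and $\xi(w)=0$. The segment joining them lies in $\Lambda$, so some interior point $(y,\xi)$ of this segment lies in $s(U)$. By Lemma \ref{faces}, for all small $\la\in\C$ the point $(y+\la w,\xi)$ belongs to $\Lambda$, and hence to $s(U)$. This is a contradiction.

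Thus $x\mapsto\xi(x)$ is an immersion on $U$. After $U$ is shrunk, its image $\Sigma$ is a real-analytic hypersurface, open in the unit sphere of $E^*$ by invariance of domain, and $s(U)$ is the graph of a real-analytic map $\sigma$ on $\Sigma$. If $\dbar_v\sigma=0$ with $v\neq0$, then $d_{iv}\sigma=id_v\sigma$ and the graph has a complex tangent line, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
Let $\Sigma,\sigma$ be as in Lemma \ref{dual}. For $\xi\in\Sigma$ the function $\eta\mapsto\re\eta(\sigma(\xi))$ attains its maximum over $\Sigma$ at $\xi$, and so
\[
T_\xi\Sigma=\{\eta:\re\eta(\sigma(\xi))=0\}.
\]
In particular $\Sigma$ is transverse to the rays from $0$. Hence the dual norm is real-analytic near $\Sigma$, and its derivative at $\xi$ is $\eta\mapsto\re\eta(\sigma(\xi))$. It follows that $\sigma(e^{i\theta}\xi)=e^{-i\theta}\sigma(\xi)$ for small real $\theta$.

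Fix $\xi_0\in\Sigma$. There is a constant $C$ such that, for $\xi\in\Sigma$ near $\xi_0$, all $y\in\bar B$ and all small $\eta\in E^*$,
\[
\re(\xi+\eta)(y)\leq\|\xi+\eta\|\leq 1+\re\eta(\sigma(\xi))+C|\eta|^2.
\]
Take $\eta=\delta\langle\cdot,y-\sigma(\xi)\rangle$ with $\delta>0$ small and fixed. With $\kappa=\delta-C\delta^2>0$ we obtain
\begin{equation}\label{quad}
\re\xi(\sigma(\xi)-y)\geq\kappa|y-\sigma(\xi)|^2\quad\mbox{ for all }y\in\bar B.
\end{equation}

For $p\in\A$ near $p_0=1-\xi_0$ consider the equations
\begin{equation}\label{system}
p(t\sigma(\xi))=0,\qquad p'(t\sigma(\xi))+c\xi=0.
\end{equation}
They are $2n+2$ real equations for $(\xi,t,c)$ in the $(2n+2)$-dimensional manifold $\Sigma\times\R\times\C$, and when $p=p_0$ they have the solution $(\xi_0,1,1)$. The linearised equations at this solution are
\[
\dot t+\xi_0(d_{\dot\xi}\sigma)=0,\qquad \dot c\,\xi_0+\dot\xi=0 .
\]
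As $\dot\xi$ is tangent to $\Sigma$, the second gives $\dot c=-i\theta$ and $\dot\xi=i\theta\xi_0$ with $\theta$ real. The first then reads $\dot t-i\theta=0$, so that $\dot t=\theta=0$. By the implicit function theorem, equations (\ref{system}) have a solution $(\xi,t,c)$ near $(\xi_0,1,1)$ which depends real-analytically on $p$.

Since $p_0$ is affine, Taylor's formula at $t\sigma(\xi)$ gives, uniformly for $y\in\bar B$,
\[
p(ty)=ct\,\xi(\sigma(\xi)-y)+O\big(|p-p_0|\,|y-\sigma(\xi)|^2\big),
\]
where $|p-p_0|$ is any norm on $W$. By the inequality (\ref{quad}), if $p$ is close to $p_0$ then $t\sigma(\xi)$ is the only zero of $p$ in $t\bar B$. Hence $\mu(p)=1/t$, and $\mu$ is real-analytic near $p_0$. Its derivative is non-zero because $\mu(\la\cdot p)=|\la|\mu(p)$. A neighbourhood of $p_0$ in $\partial\Om$ is therefore a regular piece.

On this piece $\zeta(1-\xi)=\sigma(\xi)$ for $\xi\in\Sigma$ near $\xi_0$. The complex tangent space of $\Sigma$ has dimension $n-1$, so Lemma \ref{dual} and Theorem \ref{levi}(2) show that the Levi form has rank $n-1$ at $p_0$. The rank is lower semicontinuous and at most $n-1$, and so it equals $n-1$ near $p_0$.
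\end{proof}

\section{Proper maps are linear fractional}\label{proper}
Consider two domains $\Om=\Om(E,V)$ and $\tilde\Om=\Om(\tilde E,\tilde V)$. We call a biholomorphic map $\ph:\tilde B\to B$ {\em compatible} if there is a zero-free analytic function $u$ on $\tilde B$ such that, as spaces of functions on $\tilde B$,
\begin{equation}\label{compat}
\tilde V=\{u\cdot(q\circ\ph):q\in V\}.
\end{equation}
The {\em multiplier} $u$ is unique up to a constant factor. Indeed, multiplication by the quotient of two multipliers preserves $\tilde V$ and so has an eigenvector, whence the quotient is constant. We put
\begin{equation}\label{deff}
f_\ph(p)=\frac{u\cdot(p\circ\ph)}{u(0)\,p(\ph(0))},\qquad p\in\Om.
\end{equation}

\begin{theorem}\label{main}
Let $E,\tilde E$ be structures with $\dim E\geq2$, and let $V,\tilde V$ be admissible spaces on them of equal dimension. Suppose that either
\begin{enumerate}
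\item[(a)] $V=V_E$ and $\tilde V=V_{\tilde E}$, or
\item[(b)] $V$ contains a polynomial of degree at least $2$.
\end{enumerate}
Then $\ph\mapsto f_\ph$ is a bijection from the set of compatible maps $\tilde B\to B$ onto the set of proper analytic maps $\Om\to\tilde\Om$. Every proper analytic map $\Om\to\tilde\Om$ is biholomorphic.
\end{theorem}

The use of complex manifolds in the boundary to constrain proper maps goes back to Remmert and Stein \cite{RS}. Theorem \ref{extend} is combined with a study of the boundary in \cite{kos,STW,BSS}. The boundary alone will show that a proper map preserves certain affine subspaces of codimension $n$. The essential step is the passage from these to hyperplanes in Lemma \ref{hyper}, which takes place inside $\Om$, at polynomials that have a singular zero.

In the next five lemmas $\dim\Om=\dim\tilde\Om=N$ and $f:\Om\to\tilde\Om$ is a proper analytic map; further hypotheses are stated where they are needed. The map $f$ is surjective, has finite fibres and has Jacobian $J\not\equiv0$. By Theorem \ref{extend} it extends analytically to $\{\mu<R\}$ for some $R>1$, and then $f(\partial\Om)=\partial\tilde\Om$.

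\begin{lemma}\label{pieces}
We have $n=\tilde n$. There are regular pieces $M\subset\partial\Om$ and $\tilde M\subset\partial\tilde\Om$, both with Levi form of rank $n-1$, such that $f$ is biholomorphic near $M$ and $f(M)=\tilde M$.
\end{lemma}
\begin{proof}
Call a boundary point irregular if it lies in no regular piece. The irregular points of either boundary form a closed set, which lies in finitely many manifolds of real dimension at most $2N-2$. Let $Z$ be the set of $p\in\partial\Om$ such that $J(p)=0$, or $p$ is irregular, or $f(p)$ is irregular. Both $Z$ and $f(Z)$ have $(2N-1)$-dimensional Hausdorff measure zero, so neither contains a regular piece. Near a point of $\partial\Om\setminus Z$ the map $f$ is biholomorphic and takes one hypersurface onto the other, and so it preserves the rank of the Levi form. By Theorems \ref{levi}(2) and \ref{maxrank}, the largest rank on $\partial\Om\setminus Z$ is $n-1$ and the largest rank on its image is $\tilde n-1$. Thus $n=\tilde n$, and we may take for $M$ a small neighbourhood of a point of $\partial\Om\setminus Z$ at which the rank is $n-1$.
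\end{proof}

Let $L$ be a subspace of $W$. We say that $f$ is {\em flat at $p$ along $L$} if the vectors
\begin{equation}\label{derivs}
f^{(j)}(p)(w_1,\dots,w_j),\qquad j\geq1,\quad w_1,\dots,w_j\in L,
\end{equation}
span a space of dimension at most $\dim L$. Equivalently, $f$ maps a neighbourhood of $p$ in $p+L$ into an affine space of dimension $\dim L$. Flatness is expressed by the vanishing of a family of minors, and so is a closed condition. If $p$ and $L$ depend analytically on a parameter in a connected complex manifold, these minors are locally analytic functions of the parameter. Flatness for a non-empty open set of parameters then implies flatness for all parameters.

\begin{lemma}\label{flat}
If $p\in\Om$, $z\in E$ and $\xi\in E^*\setminus\{0\}$ satisfy $p(z)=0$ and $p'(z)\in\C\xi$, then $f$ is flat at $p$ along $W_{z,\xi}$.
\end{lemma}
\begin{proof}
The set $\{(p,z)\in\I_R:p'(z)\neq0\}$ is the complement of a proper analytic subset of $\I_R$, and hence is connected. By equation (\ref{dims}), $W_{z,p'(z)}$ varies analytically on it. The map $f$ takes Levi leaves of $M$ to Levi leaves of $\tilde M$. By Theorem \ref{levi}(3), applied to both pieces, $f$ is flat at $p$ along $W_{z,p'(z)}$ whenever $(p,z)\in\Gamma_M$. By Theorem \ref{levi}(4) the same is true for an open set of $(p,z)$, and so whenever $(p,z)\in\I_R$ and $p'(z)\neq0$.

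If $p'(z)=0$, then equation (\ref{dims}) provides $v\in W_{z,\xi}$ with $v'(z)\neq0$. For small $t\neq0$, $f$ is flat at $p+tv$ along $W_{z,\xi}$, and we let $t\to0$.
\end{proof}

\begin{lemma}\label{hyper}
If $N>n$, then $f$ is flat at $p$ along $W_z$ for every $p\in\Om$ and every zero $z\in E$ of $p$.
\end{lemma}
\begin{proof}
There is a non-zero homogeneous $g\in V$ of some degree $m\geq2$. If $g(z)\neq0$ then, by Euler's identity, the polynomial
\[
y\mapsto\frac{g(y)-g(z)-g'(z)(y-z)}{(m-1)g(z)}
\]
belongs to $\A$, and it vanishes together with its derivative at $z$. Hence
\[
\mathcal{D}=\{(p,z)\in\I: g(z)\neq0,\ p'(z)=0\}
\]
is an affine bundle over $\{g\neq0\}$ whose fibre over $z$ is a translate of $W_{z,0}$. By equation (\ref{dims}) it is a complex manifold of dimension $N-1$. It is invariant under the dilations $(p,z)\mapsto(\la\cdot p,z/\la)$, and so it meets $\I_1$.

Let $\pi(p,z)=p$. By the constant rank theorem there is a non-empty open subset $\mathcal{U}$ of $\mathcal{D}$ which $\pi$ maps submersively onto a locally closed complex submanifold $Q$ of a Euclidean ball $U\subset\Om$. Since $f$ has finite fibres, $f|Q$ is an immersion on a non-empty open subset of $Q$. We shrink $\mathcal{U}$ so that $f|Q$ is an immersion everywhere.

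Let $(p,z)\in\mathcal{U}$. We claim that
\begin{equation}\label{between}
W_{z,0}\subsetneq T_pQ\subset W_z.
\end{equation}
A tangent vector $(v,\dot z)$ of $\mathcal{D}$ satisfies $v(z)+p'(z)\dot z=0$, and $p'(z)=0$; this gives the second inclusion. The vectors tangent to the fibre over $z$ give the first. If the first were an equality, the fibres of $\pi$ in $\mathcal{U}$ would have dimension $(N-1)-(N-n-1)=n$. Then $p$ would vanish on an open subset of $E$, which is absurd.

Choose $v\in T_pQ\setminus W_{z,0}$. Then $f'(p)$ is injective on $W_{z,0}+\C v$. So, for all $w\in W_z$ near $v$, we have $w'(z)\neq0$ and $f'(p)$ is injective on
\[
L=W_{z,0}+\C w=W_{z,w'(z)}.
\]
By Lemma \ref{flat}, $f$ is flat at $p$ along $L$. The first derivatives already span a space of dimension $\dim L$, so all the vectors (\ref{derivs}) lie in $f'(p)L$. In particular
\[
f^{(j)}(p)(w,\dots,w)\in f'(p)W_z\quad\mbox{ for all }j\geq1.
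\]
This holds for $w$ in an open subset of $W_z$, and hence for all $w\in W_z$. By Taylor's formula and the identity theorem, $f$ maps the convex set $U\cap(p+W_z)$ into $f(p)+f'(p)W_z$.

Let $O$ be the image of $\mathcal{U}$ in $E$, an open set. We have shown that $f$ is flat at $q$ along $W_z$ for every $(q,z)$ in $\I\cap(U\times O)$. This is a non-empty open subset of the connected manifold $\I_1$, and the lemma follows.
\end{proof}

We call $f$ {\em linear fractional} if there is a linear bijection $T:V\to\tilde V$ such that
\begin{equation}\label{linfrac}
(Tp)(0)\,f(p)=Tp
\end{equation}
for all $p$ in some non-empty open subset of $\Om$. The identity then holds whenever $\mu(p)<R$, and it forces $(Tp)(0)\neq0$ there. Hence $f$ is injective, and so is biholomorphic from $\Om$ onto $\tilde\Om$.

\begin{lemma}\label{projective}
If $N>n\geq2$, then $f$ is linear fractional.
\end{lemma}
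\begin{proof}
Let $U\subset\Om$ be a ball on which $J\neq0$. For $p\in U$ and $v\in W$ put
\[
\Phi_p(v)=f'(p)^{-1}f''(p)(v,v)\in W.
\]
If $p(z)=v(z)=0$, then Lemma \ref{hyper} gives $f''(p)(v,v)\in f'(p)W_z$. That is, the polynomial $\Phi_p(v)$ vanishes at every common zero of $p$ and $v$ in $E$.

Embed $E$ in the projective space $\mathbb{P}^N$ of $V^*$ by point evaluations, and let $X$ be its closure. Then $X$ is irreducible of dimension $n\geq2$ and lies in no hyperplane, and $X\setminus E$ has dimension $n-1$. By two applications of Theorem \ref{bertini}, a generic linear subspace $H$ of codimension $2$ is spanned by $X\cap H$. Every component of $X\cap H$ has dimension at least $n-2$, whereas $(X\setminus E)\cap H$ has dimension at most $n-3$ (it is empty if $n=2$). So $H$ is spanned by $E\cap H$. In other words, for generic $(p,v)\in\A\times W$, a member of $V$ that vanishes at the common zeros of $p$ and $v$ is a linear combination of $p$ and $v$. Since $\Phi_p(v)$ vanishes at $0$, we conclude that $\Phi_p(v)\in\C v$ for generic $(p,v)\in U\times W$. By continuity $\Phi_p(v)\wedge v=0$ for all $(p,v)\in U\times W$.

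The remaining calculation is classical. In linear coordinates on $W$ we have $v_j\Phi_p(v)_i=v_i\Phi_p(v)_j$. Hence $\Phi_p(v)=2(\sum_i\al_i(p)v_i)v$ for some analytic functions $\al_i$ on $U$, which means that
\[
\partial_i\partial_jf=\al_i\,\partial_jf+\al_j\,\partial_if.
\]
Given $i$ and $k$, choose $j\notin\{i,k\}$, as we may since $N\geq3$. In the basis $\partial_1f,\dots,\partial_Nf$, the coefficient of $\partial_jf$ in $\partial_k(\partial_i\partial_jf)$ is $\partial_k\al_i+\al_i\al_k$, and its coefficient in $\partial_j(\partial_i\partial_kf)$ is $2\al_i\al_k$. Thus $\partial_k\al_i=\al_i\al_k$. This is symmetric in $i$ and $k$, so $\al_i=-\partial_ih/h$ for a zero-free analytic function $h$ on $U$. It follows that
\[
\partial_i\partial_kh=0,\qquad\partial_i\partial_k(hf)=0\qquad\mbox{ for all }i,k.
\]
Hence the $\tilde V$-valued map $hf$ is the restriction of a linear map $T:V\to\tilde V$, and $h(p)=(Tp)(0)$ because $f(p)(0)=1$. The range of $T$ contains the open subset $f(U)$ of $\tilde\A$, and so $T$ is bijective.
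\end{proof}

\begin{lemma}\label{compos}
If $f$ is linear fractional, then $f=f_\ph$ for a compatible map $\ph$.
\end{lemma}
\begin{proof}
Let $T$ be as in equation (\ref{linfrac}) and let $u=T1$. Then $u$ is a non-zero multiple of $f(1)\in\tilde\Om$, and so has no zeros in the closed unit ball of $\tilde E$. Define a polynomial map $\psi:\tilde E\to E$ by $\xi\circ\psi=T\xi$ for $\xi\in E^*$, and put $\ph=\psi/u$.

Take $M,\tilde M$ from Lemma \ref{pieces}. Let $p\in M$, $z=\zeta(p)$ and $y=\tilde\zeta(f(p))$. The derivative
\[
f'(p)v=\frac{Tv-(Tv)(0)f(p)}{(Tp)(0)}
\]
maps the complex tangent space $W_z$ onto $\tilde W_y$. Hence $Tp$ and all the $Tv$, $v\in W_z$, vanish at $y$. Now $p$ and $W_z$ span $\{q\in V:q(z)=0\}$, and so $T(q-q(z))$ vanishes at $y$ for every $q\in V$. That is, $(Tq)(y)=u(y)q(z)$. The case of linear $q$ shows that $z=\ph(y)$. Thus, for $q\in V$ of degree $m$, the polynomial $u^m\,(Tq-u\cdot(q\circ\ph))$, regarded as a function on $\tilde\I$, vanishes on $\Gamma_{\tilde M}$. By Theorem \ref{levi}(4),
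\[
Tq=u\cdot(q\circ\ph)\quad\mbox{ for all }q\in V.
\]

Suppose that $\|y\|\leq1$ and $\|\ph(y)\|>1$. There is $\xi\in E^*$ with $\|\xi\|<1$ and $\xi(\ph(y))=1$. Then $1-\xi\in\Om$, but $f(1-\xi)$ vanishes at $y$, which is impossible. Hence $\ph$ maps the closed unit ball of $\tilde E$ into $\bar B$.

The same reasoning applies to $f^{-1}$. It gives $T^{-1}q=\tilde u\cdot(q\circ\chi)$ for $q\in\tilde V$, where $\chi$ is analytic near $\bar B$ and maps $\bar B$ into the closed unit ball of $\tilde E$. Therefore $q=\tilde u\cdot(u\circ\chi)\cdot(q\circ\ph\circ\chi)$ on $\bar B$ for all $q\in V$. Taking first $q=1$ and then $q$ linear, we find that $\ph\circ\chi$ is the identity. By symmetry so is $\chi\circ\ph$. Injective analytic maps between spaces of equal dimension are open, so $\ph$ maps $\tilde B$ biholomorphically onto $B$. It is compatible, with multiplier $u$, and $f=f_\ph$.
\end{proof}

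\begin{proof}[Proof of Theorem \ref{main}]
Let $\ph$ be compatible. The linear bijection $T:q\mapsto u\cdot(q\circ\ph)$ takes the members of $V$ without zeros in $B$ onto the members of $\tilde V$ without zeros in $\tilde B$. So $p\mapsto Tp/(Tp)(0)$ is biholomorphic on a neighbourhood of $\bar\Om$ and maps $\bar\Om$ onto the closure of $\tilde\Om$. Passing to interiors, we see that $f_\ph$ maps $\Om$ biholomorphically onto $\tilde\Om$. Moreover $f_\ph$ determines $T$ up to a scalar factor, and hence determines $\ph$, since $\xi\circ\ph=T\xi/T1$ for $\xi\in E^*$.

Conversely, let $f$ be proper. By Lemma \ref{compos} it suffices to show that $f$ is linear fractional. If $N>n$, as in case (b), this is Lemma \ref{projective}. There remains case (a) with $N=n$. By Lemma \ref{pieces} we then have $\tilde n=N$ too, so all $2\times2$ minors vanish on $E$ and on $\tilde E$. On matrices of rank at most one the operator norm equals the Hilbert--Schmidt norm. Hence $\Om=\{1-\xi:\|\xi\|<1\}$ and $\tilde\Om$ are Euclidean balls of dimension $N\geq2$. By Alexander's theorem \cite{alex}, a proper analytic self-map of such a ball is an automorphism, and automorphisms of the ball are linear fractional.
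\end{proof}

\begin{remark}
The hypothesis $\dim E\geq2$ is necessary, for the symmetrised polydisc has non-injective proper self-maps induced by finite Blaschke products \cite{EZ}. If $\dim E=1$ and there is a proper map $\Om_E\to\Om_{\tilde E}$ between domains of equal dimension, then $\dim\tilde E=1$ by Lemma \ref{pieces}. Both domains are then the same symmetrised polydisc. So Theorem \ref{main} and \cite{EZ} together describe all equidimensional proper maps between the domains $\Om_E$.

Nor can (a) and (b) both be dropped. If $\tilde E$ is the space of diagonal $2\times2$ matrices and $\tilde V$ is the space of affine functions, then $\tilde\Om$ is $\{|x_1|+|x_2|<1\}$. It is the image of the Euclidean ball under the proper map $(x_1,x_2)\mapsto(x_1^2,x_2^2)$.
\end{remark}

\section{The automorphism group}\label{aut}
Let $G(E,V)$ be the group of compatible automorphisms of $B$, where we take $(\tilde E,\tilde V)=(E,V)$. It contains the rotations $z\mapsto\la z$, $\la\in\T$. Note that the multiplier of a compatible linear map $L$ is a polynomial that divides $1$, and so is constant. Thus a linear isometry $L$ of $\tilde E$ onto $E$ is compatible if and only if $\tilde V=V\circ L$.

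\begin{theorem}\label{group}
Under the hypotheses of Theorem \ref{main} the following hold.
\begin{enumerate}
\item Every proper analytic self-map of $\Om$ is an automorphism, and $\ph\mapsto f_{\ph^{-1}}$ is an isomorphism of $G(E,V)$ onto $\Aut\Om$.
\item There is a proper analytic map $\Om\to\tilde\Om$ if and only if there is a linear isometry $L$ of $\tilde E$ onto $E$ such that $\tilde V=V\circ L$.
\end{enumerate}
\end{theorem}

The proof of (2) adapts the orbit argument associated with the theorem of Kaup and Upmeier \cite{KU} that Banach spaces with biholomorphic unit balls are isometric.

\begin{proof}
Statement (1) follows from Theorem \ref{main} and the relation $f_{\ph\circ\chi}=f_\chi\circ f_\ph$.

We show next that $G=G(E,V)$ is closed in $\Aut B$. Let $\ph_j\in G$ tend to $\ph\in\Aut B$. The normalised multipliers $u_j=f_{\ph_j}(1)$ lie in the compact set $\bar\Om$. Any limit point $u$ of them is zero-free on $B$ and satisfies $u\cdot(V\circ\ph)\subset V$, with equality by a count of dimensions. So $\ph\in G$. The uniqueness of $u$ shows also that $f_\ph$ depends continuously on $\ph$. By H. Cartan's theorem on the automorphisms of a bounded domain, $G$ is a Lie group acting properly on $B$, and its orbits are closed real submanifolds.

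Sufficiency in (2) is clear. Suppose that there is a proper map, and hence a compatible $\ph:\tilde B\to B$. Let $a=\ph(0)$. For $\la\in\T$ the map $z\mapsto\ph(\la\ph^{-1}(z))$ belongs to $G$, fixes $a$ and has derivative $\la$ there. Hence the tangent space of the orbit $Ga$ is a complex subspace at $a$, and so at every point. Thus $Ga$ is a closed complex submanifold of $B$. It contains $\la a$ for all $\la\in\T$, and therefore for all $\la$ with $\|\la a\|<1$. So $\chi(a)=0$ for some $\chi\in G$. The compatible map $L=\chi\circ\ph$ is a biholomorphic map between bounded circled domains that fixes $0$. By Cartan's linearity theorem it is linear, and hence is an isometry.
\end{proof}

\begin{corollary}\label{inhom}
Let $\dim E\geq2$ and let $V$ contain a polynomial of degree at least $2$. Then $\Om(E,V)$ is inhomogeneous, and it is not an analytic retract of the open unit ball of any $J^*$-algebra, of finite or infinite rank.
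\end{corollary}

For $\Om_E$ the condition on $V$ says that $E$ contains a matrix of rank at least $2$. Recall that a {\em $J^*$-algebra} is a closed space of operators between Hilbert spaces that contains $zz^*z$ whenever it contains $z$. Its open unit ball is homogeneous \cite{LH}.

\begin{proof}
The stabiliser of $0$ in $G(E,V)$ has real codimension at most $2n$. It consists of linear maps $L$, and for these $f_L(1)=1$. So the orbit of $1$ under $\Aut\Om$ has real dimension at most $2n<2N$, and $\Om$ is inhomogeneous.

Let $\mathcal{B}$ be the open unit ball of a $J^*$-algebra, and suppose that $\iota:\Om\to\mathcal{B}$ and $\kappa:\mathcal{B}\to\Om$ are analytic with $\kappa\circ\iota=\mathrm{id}_\Om$. We may assume that $\iota(1)=0$. Then $P=\iota'(1)\kappa'(0)$ is a projection of rank $N$, and it is contractive by the Schwarz lemma. By a theorem of Kaup \cite{kaup}, the range of a contractive projection on a $J^*$-algebra has a homogeneous open unit ball; call this ball $\mathcal{B}_1$. Consider $P\circ\iota:\Om\to\mathcal{B}_1$ and $\kappa:\mathcal{B}_1\to\Om$. Each of their two compositions has a fixed point at which its derivative is the identity. By Cartan's uniqueness theorem the two maps are mutually inverse. Hence $\Om$ is homogeneous, a contradiction.
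\end{proof}

The structures usually met in control theory consist of block diagonal matrices with scalar or full blocks, possibly repeated. All of them are $J^*$-algebras. If a structure $E$ is a $J^*$-algebra and $a\in B$, then the M\"obius map
\[
\mathcal{M}_a(z)=(1-aa^*)^{-1/2}(z-a)(1-a^*z)^{-1}(1-a^*a)^{1/2}
\]
is an automorphism of $B$ that takes $a$ to $0$ and $0$ to $-a$ \cite{LH}.

\begin{corollary}\label{jstar}
Let the structure $E$ be a $J^*$-algebra of dimension at least $2$. The proper analytic self-maps of $\Om_E$ are its automorphisms, and they are precisely the maps
\[
f(p)(z)=\det(1-a^*z)\,\frac{p(L\mathcal{M}_a(z))}{p(-La)},
\]
where $a\in B$ and $L$ is a linear isometry of $E$ such that $V_E\circ L=V_E$.
\end{corollary}
\begin{proof}
For $A\in\C^{l\times k}$ let $A_1=(1-a^*a)^{1/2}A(1-aa^*)^{-1/2}$. Then
\[
\det(1-a^*z)\det(1-A\mathcal{M}_a(z))=\det\big(1+A_1a-(a^*+A_1)z\big),
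\]
and the right hand side belongs to $V_E$ by the Cauchy--Binet formula. So $q\mapsto\det(1-a^*z)\,(q\circ\mathcal{M}_a)$ maps $V_E$ injectively into itself, and therefore onto itself. That is, $\mathcal{M}_a$ is compatible, with multiplier $\det(1-a^*z)$. By Cartan's linearity theorem any $\ph\in\Aut B$ equals $L\circ\mathcal{M}_a$, where $a=\ph^{-1}(0)$ and $L$ is a linear isometry. Then $\ph$ is compatible if and only if $L$ is, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{gentetra}
Let $r=(r_1,\dots,r_n)$ be a tuple of positive integers with $n\geq2$. The proper analytic self-maps of $\E_r$ are its automorphisms, and they are precisely the maps
\[
f(p)(z)=\frac{p\big(\up_{\tau(1)}(z_{\tau(1)}),\dots,\up_{\tau(n)}(z_{\tau(n)})\big)}{p\big(\up_{\tau(1)}(0),\dots,\up_{\tau(n)}(0)\big)}\ \prod_{j=1}^n(1-\bar a_jz_j)^{r_j},
\]
where $\up_j\in\Aut\D$, $a_j=\up_j^{-1}(0)$, and $\tau$ belongs to the group $S_r$ of permutations such that $r_{\tau(j)}=r_j$ for all $j$. Thus
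\[
\Aut\E_r\cong(\Aut\D)^n\rtimes S_r.
\]
If $\dim\E_r=\dim\E_{\tilde r}$, then there is a proper analytic map $\E_r\to\E_{\tilde r}$ if and only if $\tilde r$ is a rearrangement of $r$.
\end{corollary}
\begin{proof}
Here $B=\D^n$, and the linear isometries are the permutations of the coordinates followed by rotations of the coordinates. Such a map carries the polynomials of multidegree at most $r$ onto those of multidegree at most $\tilde r$ if and only if the permutation carries $r$ to $\tilde r$. Apply Corollary \ref{jstar} and Theorem \ref{group}.
\end{proof}

For $r=(1,1)$ the group is generated by two commuting copies of $\Aut\D$ and the interchange of the variables. We recover the theorems of Young \cite[Theorem 4.1]{young} and Kosi\'nski \cite[Theorem 1]{kos}.

\section{Concluding remarks}\label{conclud}
Theorem \ref{group} shows that the complex geometry of $\Om_E$ determines $E$ as a normed space, together with its space of minors. For instance, $\E_{(1,5)}$ and $\E_{(2,3)}$ both have dimension $11$ and automorphism group $(\Aut\D)^2$, yet there is no proper analytic map from either to the other. For a general structure the polynomials $\det(1-Az)$ with $\mu_E(A)<1$ need not fill $\Om_E$, and our results concern the whole domain and not that subset.

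In case (b) of Theorem \ref{main} we used only two properties of the norm of $E$: its unit ball is semialgebraic, and it satisfies the conclusion of Lemma \ref{faces}. That case of the theorem therefore holds for all finite-dimensional normed spaces $E,\tilde E$ with these two properties. We do not know whether it holds for arbitrary norms.

\end{document}
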